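# Biased Diffusion with Correlated Noise beyond One Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

Biased diffusion with long-range correlated noise has three competing anomalous universality classes. One of them, controlled by a short-range fixed point that violates the fluctuation-dissipation theorem, has been known only to first order in $\varepsilon=2-d$. We compute the short-range renormalization group functions to two loops for arbitrary noise anisotropy. This gives the exponents of that class and its stability boundary to order $\varepsilon^2$. We then show, to all orders, that the two stability boundaries of the model meet as $d\to1$, as conjectured by Janssen and Schmittmann. Finally, we prove bounds on the longitudinal diffusivity at arbitrary coupling. They determine its exponent for every noise exponent $0<\alpha<1$ in $d\ge3$, and for $1/2\le\alpha<1$ in $d=2$.

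## I. INTRODUCTION

A conserved density that is pushed in one direction and stirred by noise spreads faster than diffusively in low dimensions [1,2]. When the noise obeys the fluctuation-dissipation theorem (FDT), the steady state is known and symmetries fix the exponents. A generic driven system has no such relation between noise and damping. Its steady state is then unknown, and the two must be renormalized separately.

Janssen and Schmittmann (JS) [3] studied this situation with an additional noise of spectrum $|q_\parallel|^{2-2\alpha}$. It interpolates between local conserved noise at $\alpha=0$ and the Hwa–Kardar model [4] at $\alpha=1$. Let longitudinal distances grow as $t^{(1+\Delta)/2}$. Just below two dimensions, JS found three fixed points that can be stable:

- an FDT-restoring point (i), with $\Delta=\varepsilon/3$, stable for $\alpha<\alpha_1=\varepsilon/(3+\varepsilon)$;
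- an FDT-violating point (ii), with $\Delta=\varepsilon/2+O(\varepsilon^2)$, stable for $\alpha<\alpha_2=3\varepsilon/4+O(\varepsilon^2)$;
- a long-range point, stable for $\alpha>\alpha_2$, with

$$\Delta_{LR}(\alpha)=\frac{2+2\alpha-d}{5-2\alpha}.\tag{1}$$

Point (ii) is responsible for the discontinuous crossover that they discovered, and it is the only one of the three whose exponents are not fixed by symmetry. JS also suggested that $\alpha_1$ and $\alpha_2$ might merge in $d=1$, where the Burgers equation has a single boundary at $\alpha=1/4$ [5].

Point (ii) reappears in the uniaxial Kardar–Parisi–Zhang (KPZ) equation. There it has been treated at one loop [6,7] and by truncated nonperturbative flows [8]. We know of no two-loop result for it. On the rigorous side, logarithmic superdiffusion in $d=2$ is now understood in detail [9], but those proofs use an explicit invariant measure. For directed polymers with correlated disorder, whose one-dimensional case corresponds to the present model, Lacoin [10] proved bounds that do not match.

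We extend these results in three ways. First, with $L=\ln(4/3)$, we obtain

$$\Delta_{\rm ii}=\frac\varepsilon2-\Big(\frac98+\frac{21}{16}L\Big)\varepsilon^2+O(\varepsilon^3),\qquad
\alpha_2=\frac{3\varepsilon}4-\Big(\frac{51}{16}+\frac{105}{32}L\Big)\varepsilon^2+O(\varepsilon^3).\tag{2}$$

Second, we derive the conjectured merging to all orders of perturbation theory. Third, for integer $d\ge2$ and $0<\alpha<1$, we prove that the longitudinal diffusivity $D(t)$ obeys

$$c\,t^{[\Delta_{LR}(\alpha)]_+}\le D(t)\le C_\delta\,t^{[\Delta_{LR}(\max\{\alpha,1/2\})]_++\delta}\tag{3}$$

for every $\delta>0$ and large $t$, where $[x]_+=\max(x,0)$. The first two results are field-theoretic. The third is a theorem, and it needs neither small coupling nor knowledge of the steady state.

Section II defines the model. Section III contains the two-loop calculation and the limit $d\to1$. Section IV states (3) precisely and proves it. We close with the questions that remain.

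## II. THE MODEL

The density fluctuation $s(\mathbf x,t)$ satisfies

$$\partial_ts=(\nabla_\perp^2+\rho\,\partial^2)s+\frac g2\,\partial s^2+\eta,\tag{4}$$

where $\partial$ is the derivative along the direction $\mathbf e$ of the bias. The Gaussian noise $\eta$ is white in time, with spatial spectrum $2N(\mathbf q)$,

$$N(\mathbf q)=\kappa q_\perp^2+\sigma q_\parallel^2+b|q_\parallel|^{2-2\alpha}.\tag{5}$$

Only $\rho$ and $\sigma$ are renormalized [3]. At momentum scale $\mu$ the effective couplings are

$$u=G_dg^2\sigma\rho^{-5/2}\mu^{-\varepsilon},\qquad w=\kappa\rho/\sigma,\qquad v=b\rho^\alpha\sigma^{-1}\mu^{-2\alpha},$$

where $G_d$ is the area of the unit sphere divided by $(2\pi)^d$. The FDT holds for $w=1$, $v=0$. With $\gamma_\rho=-\mu\partial_\mu\ln\rho$ and $\gamma_\sigma=-\mu\partial_\mu\ln\sigma$, the flow is

$$\beta_u=u\big(\tfrac52\gamma_\rho-\gamma_\sigma-\varepsilon\big),\qquad
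\beta_w=w(\gamma_\sigma-\gamma_\rho),\qquad
\beta_v=v\,[\gamma_\sigma-\alpha(2+\gamma_\rho)].\tag{6}$$

A fixed point with $u\ne0$ and $v=0$ has $\gamma_\rho=2\Delta$ and $\gamma_\sigma=5\Delta-\varepsilon$. Points (i) and (ii) lie at $w=1$ and $w=0$. Linearizing $\beta_v$ at (ii) gives the exact relations

$$\alpha_2=\frac{5\Delta_{\rm ii}-\varepsilon}{2(1+\Delta_{\rm ii})},\qquad
\alpha_2-\alpha_1=\frac{(5+\varepsilon)\,(\gamma_\sigma-\gamma_\rho)_{\rm ii}}{2(3+\varepsilon)(1+\Delta_{\rm ii})}.\tag{7}$$

The first is equivalent to $\Delta_{LR}(\alpha_2)=\Delta_{\rm ii}$. The boundary therefore follows from the theory with $b=0$.

## III. RENORMALIZATION GROUP ANALYSIS

### A. The short-range theory at order $g^4$

Set $b=0$ and choose units with bare $\rho=\sigma=1$. The free equal-time correlator is $S_p=w+(1-w)c_p$, with $c_p=p_\parallel^2/p^2$. For a triad $\mathbf p+\mathbf q+\mathbf r=0$ define

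$$E=p^2+q^2+r^2,\qquad W_p=q_\parallel S_r+r_\parallel S_q,\qquad F=p_\parallel S_qS_r+S_pW_p.$$

The function $F$ is symmetric in the three momenta. Write $\int_q=\int d^dq/(2\pi)^d$. Solving the stationary equations for the equal-time cumulants of (4) by iteration gives

$$C_3=ig\frac FE,\qquad C_2=S_p+\frac{g^2p_\parallel}{2p^2}\int_q\frac FE,\qquad
C_4(\mathbf p,-\mathbf p,\mathbf q,-\mathbf q)=\frac{2g^2FW_r}{E\,(p^2+q^2)}.\tag{8}$$

The last expression is to be averaged over the signs of $\mathbf p$ and $\mathbf q$.

We define running coefficients at zero wave vector and Laplace frequency $z=2\mu^2$. Let $j=gs^2/2$. Then $\sigma(z)-1$ is the Laplace transform of the space-integrated connected autocorrelation of $j$. Similarly, $\rho(z)-1$ is the response of $\langle j\rangle$ to a uniform gradient $\partial\langle s\rangle\propto e^{zt}$. The uniform part of the noise current does not act on $s$, so it produces no cross term.

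Both quantities equal $\frac g2\int_p\delta C_2$, where, to the required order,

$$(z+2p^2)\,\delta C_2=I_2-igp_\parallel\int_q\delta C_3,\qquad
(z+E)\,\delta C_3=I_3+ig\sum_{k=p,q,r}W_k\,\delta C_2(\mathbf k).$$

Only the sources differ. For $\sigma$ they are the joint cumulants with $\int j$. For $\rho$ they describe the strain caused by the gradient:

$$\begin{aligned}
\sigma:&\quad I_2=gC_2^2+\tfrac g2\textstyle\int_qC_4,\qquad I_3=gC_3\,(S_p+S_q+S_r),\\
\rho:&\quad I_n=g(1-\mathcal D)C_n.
\end{aligned}\tag{9}$$

Here $\mathcal D=\sum k_\parallel\,\partial/\partial k_\parallel$ dilates all longitudinal momenta. With $\phi_p=(z+2p^2)^{-1}$, the solution is

$$\frac g2\int_p\delta C_2=\frac g2\int_p\phi_pI_2-\frac{ig^2}2\int_{p,q}\frac{p_\parallel\phi_pI_3}{z+E}
+\frac{g^3}2\int_{p,q}\frac{\phi_pI_2W_p\,(p_\parallel\phi_p+2q_\parallel\phi_q)}{z+E}.\tag{10}$$

Let $\nu=S^2$ for $\sigma$ and $\nu=(1-\mathcal D)S$ for $\rho$. An overbar denotes the average over the direction of $\mathbf p$. The one-loop terms are $ua_\sigma/4\varepsilon$ and $ua_\rho/4\varepsilon$, up to relative corrections $O(\varepsilon^2)$, where $a=\overline\nu$:

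$$\begin{aligned}
a_\rho&=1-(1-w)\frac{(d-1)(d+4)}{d(d+2)},\\
a_\sigma&=1-2(1-w)\frac{d-1}d+(1-w)^2\frac{d^2-1}{d(d+2)}.
\end{aligned}\tag{11}$$

At $d=2$ these reproduce Ref. [3]. At $w=0$ they give $a_\sigma/a_\rho=3/(4-d)$, in agreement with Ref. [7].

At two loops we need only the poles. We may set $z=0$ everywhere except in $\phi_p$, because the difference is a convergent integral. The $q$ integral is then homogeneous in $p$, and the radial integral is $\int_p p^{-\varepsilon}\phi_p=G_d\mu^{-2\varepsilon}/4\varepsilon$. An extra factor $2p^2\phi_p$ multiplies this by $1-\varepsilon$.

Set $|\mathbf p|=1$ and $\int'=G_d^{-1}\int_q$. The two-loop terms are $u^2X/8\varepsilon$, with

$$\begin{aligned}
X_\sigma&=\overline{S\Lambda}-\tfrac12(1-\varepsilon)\overline{\nu\Gamma}+J_0[\nu]+J_1+J_2,\\
X_\rho&=\tfrac12\overline{(1-\mathcal D+\varepsilon c)\Lambda}-\tfrac12(1-\varepsilon)\overline{\nu\Gamma}+J_0[\nu]+J_3.
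\end{aligned}\tag{12}$$

The term $\varepsilon c$ comes from $\mathcal Dp^{-\varepsilon}$. The self-energy insertions, regarded as functions of direction, are

$$\Lambda=p_\parallel\int'\frac FE,\qquad\Gamma=-p_\parallel\int'\frac{W_p}E.$$

The remaining integrals are

$$\begin{aligned}
J_0&=\overline{\nu\int'\frac{q_\parallel W_p}{q^2E}},&
J_1&=\overline{\int'\frac{FW_r}{E(p^2+q^2)}},\\
J_2&=\overline{\int'\frac{p_\parallel F\,(S_p+S_q+S_r)}{E^2}},&
J_3&=\overline{\int'\frac{p_\parallel}E(1-\mathcal D)\frac FE}.
\end{aligned}$$

The function $F$ vanishes linearly with each of the three momenta, and $W_p$ vanishes linearly with $p$. Hence the $J$'s have no subdivergences and can be evaluated in $d=2$. Each is the residue of an overall logarithmic divergence, so we may relabel momenta and integrate by parts in the underlying double integral.

### B. Evaluation of the integrals

Treat planar momenta as complex numbers, with the bias along the real axis:

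$$p=e^{i\theta},\qquad q,r=\tfrac12p\,(-1\pm\sqrt\zeta).$$

Put $y=|\zeta|$ and $\chi=1/(1-\zeta^*)$. Then $E=(3+y)/2$ and $\int'(\cdot)=\frac18\int_0^\infty dy\,\{\cdot\}$, where braces denote the average over $\arg\zeta$.

Let $A=(1+w)/2$ and $B=(1-w)/2$, so that $S_p=A+B\cos2\theta$ and $a_\rho=A-B/2$. Direct substitution gives

$$S_q+S_r=2A+2B(1-y)\,{\rm Re}(e^{2i\theta}\chi),\qquad
\frac{q_\parallel}{q^2}+\frac{r_\parallel}{r^2}=-4\,{\rm Re}(e^{i\theta}\chi).$$

Both $F={\rm Re}(F_1e^{i\theta}+F_3e^{3i\theta})$ and $W_p={\rm Re}(W_1e^{i\theta}+W_3e^{3i\theta})$ contain only two harmonics. With $K=1-(1-y)^2|\chi|^2$,

$$\begin{aligned}
F_1&=-\tfrac14B^2K\,(3-2y-\zeta),& F_3&=\tfrac14(B^2-2AB)K\,(1-\zeta),\\
W_1&=-a_\rho-B(1-y)\chi,& W_3&=-\tfrac12B(1-\zeta)\chi.
\end{aligned}\tag{13}$$

The phase averages follow from geometric series. For $n\ge1$ and $y<1$ one has $\{\chi^n\}=1$ and $\{\zeta\chi^n\}=ny^2$. Both vanish for $y>1$. With $\pm$ denoting the sign of $1-y$,

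$$\{\chi\chi^*\}=\frac1{|1-y^2|},\quad
\{\chi\chi^{*2}\}=\frac{\pm1}{(1-y^2)^2},\quad
\{\chi^2\chi^{*2}\}=\frac{1+y^2}{|1-y^2|^3},\quad
\{\chi^2\chi^{*3}\}=\pm\frac{1+2y^2}{(1-y^2)^4}.$$

Every $y$ integral is therefore elementary. The constant $L$ enters through $\int_0^1dy/(3+y)$.

In $\Lambda$ and $\Gamma$ we subtract from the numerator its limit at large $|\mathbf q-\mathbf r|$. The subtraction is integrated in $d$ dimensions, using $\int'E^{-1}=1/2\varepsilon+L/4+O(\varepsilon)$. The remainder is integrated in $d=2$. Up to $O(\varepsilon)$, this yields

$$\begin{aligned}
\Lambda&=\frac{c\,(a_\sigma-a_\rho S)}{2\varepsilon}+\Lambda_f,&
\Lambda_f&=\frac{\cos\theta}{32}\big[(B^2-2AB)(9-30L)\cos3\theta-B^2(1+18L)\cos\theta\big],\\
\Gamma&=\frac{c\,a_\rho}{2\varepsilon}+\Gamma_f,&
\Gamma_f&=\frac{\cos\theta}4\big[(a_\rho L+4BL-B)\cos\theta+B(\tfrac54-4L)\cos3\theta\big].
\end{aligned}\tag{14}$$

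The pole terms contain the $d$-dimensional coefficients (11).

For $J_0$, symmetrize in $q,r$ and write $\nu=\nu_0+\nu_2\cos2\theta+\nu_4\cos4\theta$. Then

$$\begin{aligned}
J_0&=-\frac18{\rm Re}\int_0^\infty\frac{dy}{3+y}\big\{2\nu_0W_1\chi^*+\nu_2(W_1\chi+W_3\chi^*)+\nu_4W_3\chi\big\}\\
&=\tfrac1{16}\big[4\nu_0(A-B)L+2\nu_2(AL+4BL-B)+\nu_4B(5-17L)\big].
\end{aligned}\tag{15}$$

The triple $(\nu_0,\nu_2,\nu_4)$ equals $(A^2+B^2/2,\,2AB,\,B^2/2)$ for $\sigma$ and $(A-B/2,\,B,\,B/2)$ for $\rho$.

For $J_1$, symmetrization in $p,q$ replaces $1/[p^2(p^2+q^2)]$ by $1/(2p^2q^2)$. After exchanging the labels $p$ and $r$,

$$J_1={\rm Re}\int_0^\infty\frac{dy}{3+y}\big\{|\chi|^2(F_1W_1^*+F_3W_3^*)\big\}
=\frac{6L-1}8AB^2+\frac{5-21L}{32}B^3.\tag{16}$$

The integral $J_2$ needs no preparation:

$$\begin{aligned}
J_2&=\frac18{\rm Re}\int_0^\infty\frac{dy}{(3+y)^2}\big\{6AF_1+B(F_1+F_3)[1+2(1-y)\chi^*]\big\}\\
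&=\frac{1-3L}2AB^2+\frac{21L-6}{16}B^3.
\end{aligned}\tag{17}$$

For $J_3$, integration by parts turns $1-\mathcal D$ into $3+\mathcal D$ acting on $p_\parallel/(p^2E)$. Thus

$$J_3=\frac18{\rm Re}\int_0^\infty\frac{dy}{(3+y)^2}\Big\{3F_1-F_3-(F_1+F_3)\frac{3+\zeta^*}{3+y}\Big\}
=\frac{LB^2+(4L-1)AB}{16}.\tag{18}$$

### C. Exponents and stability boundaries: $\alpha=O(\varepsilon)$

Applying $-\mu\partial_\mu$ to the running coefficients gives $ua/4+u^2X/4$ in terms of bare parameters. To pass to running parameters, we vary the one-loop integral. The variations are $\delta S=c\,(\delta\sigma-S\delta\rho)$ and $\delta\phi_p=-2p_\parallel^2\phi_p^2\,\delta\rho$, with $\delta\rho=ua_\rho/4\varepsilon$ and $\delta\sigma=ua_\sigma/4\varepsilon$. This subtracts from $X_\sigma$ the quantity

$$\frac1{2\varepsilon}\Big[\overline{Sc\,(a_\sigma-a_\rho S)}-\tfrac12\big(1-\tfrac\varepsilon2\big)a_\rho\overline{c\nu}\Big].$$

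For $X_\rho$, the first factor $S$ is replaced by $(1-\mathcal D)/2$. By (14), the poles cancel for every $w$. We are left with $\gamma=ua/4+u^2Y/4$, where

$$\begin{aligned}
Y_\sigma&=J_0[\nu]-\tfrac12\overline{\nu\Gamma_f}+\tfrac18a_\rho\overline{c\nu}+\overline{S\Lambda_f}+J_1+J_2,\\
Y_\rho&=J_0[\nu]-\tfrac12\overline{\nu\Gamma_f}+\tfrac18a_\rho\overline{c\nu}+\tfrac12\overline{(1-\mathcal D)\Lambda_f}+\tfrac14\overline{c^2(a_\sigma-a_\rho S)}+J_3.
\end{aligned}$$

For a function $f$ of direction in $d=2$, $\overline{\mathcal Df}=\overline{f\cos2\theta}$. Inserting (14)–(18) gives

$$\begin{aligned}
16Y_\rho&=(1+3L)A^2+\big(\tfrac38-\tfrac{29}4L\big)AB+\big(\tfrac3{16}+\tfrac{25}4L\big)B^2,\\
16Y_\sigma&=(1+3L)A^3+\tfrac32(1-3L)A^2B+\big(9L-\tfrac34\big)AB^2-\big(\tfrac1{16}+\tfrac{27}4L\big)B^3.
\end{aligned}\tag{19}$$

Equations (11) and (19) are the two-loop flow for arbitrary $w$. At $w=1$ they give $\gamma_\rho=\gamma_\sigma$, as the FDT requires. Our scheme is not minimal, so the $O(\varepsilon)$ terms of (11) must be retained.

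At $w=0$ we have

$$\gamma_\rho=\frac{(4-d)\,u}{4d(d+2)}+\frac{25+32L}{4096}u^2,\qquad
\gamma_\sigma=\frac{3u}{4d(d+2)}+\frac{27+12L}{8192}u^2.\tag{20}$$

Since $u^*=16\varepsilon+O(\varepsilon^2)$, their ratio at point (ii) is

$$\mathcal R=\frac{\gamma_\sigma}{\gamma_\rho}=\frac32-\Big(\frac94+\frac{21}8L\Big)\varepsilon+O(\varepsilon^2).\tag{21}$$

The condition $\beta_u=0$ reads $\Delta_{\rm ii}=\varepsilon/(5-2\mathcal R)$. Together with (7), this gives (2). Numerically, $\Delta_{\rm ii}\simeq0.5\varepsilon-1.503\varepsilon^2$ and $\alpha_2\simeq0.75\varepsilon-4.131\varepsilon^2$.

The correction exponents $\omega=\partial_w\beta_w$, which govern the relaxation of the noise anisotropy, are

$$\omega_{\rm i}=\frac\varepsilon6-\frac{23+10L}{144}\varepsilon^2+O(\varepsilon^3),\qquad
\omega_{\rm ii}=\frac\varepsilon2-\frac{54+63L}{16}\varepsilon^2+O(\varepsilon^3).\tag{22}$$

Both short-range points thus have a smaller stability exponent than first order suggests, and the effect is much stronger at (ii).

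### D. The limit $d\to1$

To reach $d=1$ we use a scheme that is infrared finite at every order. Add to (4) a damping term $-\mu^2s$ and a nonconserved noise with spectrum $2\Theta\mu^2$. Define $\rho_R$ and $\sigma_R$ as the coefficients of $q_\parallel^2$ in the two-point vertex functions at zero momentum and frequency. Fix $\Theta$ by the condition $\Theta=\sigma_R/\rho_R$.

The added terms do not change the ultraviolet divergences. They are not renormalized, since each vertex carries a factor $q_\parallel$ on its response leg. All diagrams for $\rho_R$ and $\sigma_R$ are now finite and analytic in $d$ near $d=1$.

In the Schwinger representation, the transverse integrations give a determinant raised to the power $-(d-1)/2$. A numerator $\kappa q_\perp^2$ is produced by differentiating this determinant, so it brings a factor $d-1$. At $d=1$, therefore, $\kappa$ drops out and the diagrams are those of the one-dimensional equation.

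In that equation, the choice $\Theta=\sigma_{\rm bare}/\rho_{\rm bare}$ makes the noise proportional to the damping. The FDT [2] then gives $\sigma_R=\Theta\rho_R$. This choice solves the condition on $\Theta$, and the solution is unique order by order. Hence $\sigma_R/\rho_R$ is independent of $\mu$ at $d=1$, for all $u$ and $w$. By analyticity,

$$\gamma_\sigma-\gamma_\rho=(d-1)\sum_{n\ge1}u^nP_n(w,d),\tag{23}$$

with every $P_n$ regular at $d=1$.

As in any expansion at fixed dimension, we assume that the fixed point persists at finite coupling and that the summed flow functions are regular there. Equations (7) and (23) then give

$$\Delta_{\rm ii}\to\tfrac13,\qquad\alpha_2-\alpha_1=O(d-1),\qquad\alpha_2\to\tfrac14.\tag{24}$$

The boundaries merge, and the jump in $\Delta$ closes at the same point. At $d=1$ itself, (i) and (ii) lie on a line of equivalent fixed points labelled by $w$.

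The simplest rational function that satisfies (21) and equals $1$ at $d=1$ is

$$\mathcal R\approx1+\frac{1-\varepsilon}{2+(7+21L/2)\varepsilon}.$$

At $d=3/2$ it gives $\alpha_2\approx0.16$, compared with $\alpha_1=1/7$ and the first-order value $3/8$. This is only an interpolation, but it suggests that the window between the two boundaries is narrow.

## IV. THE LONG-RANGE MODELS BEYOND PERTURBATION THEORY

Let $d\ge2$ be an integer, $0<\alpha<1$, $b>0$ and $\kappa,\sigma\ge0$. We choose units with $\rho=1$ and $g=-1$. The coupling then resides in the noise amplitudes, which are arbitrary. As an ultraviolet cutoff we multiply $N$ by $e^{-q^2}$.

The system starts from $s=0$ in a periodic box of side $\ell$. To study time $t$ we take $t^2\le\ell\le t^m$, with any fixed $m\ge2$. Equation (4) has a unique solution that is smooth in space, and we regard it as a periodic function on $\mathbb R^d$.

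Let $G(\mathbf x;t,t')$ be the noise average of the Green function on $\mathbb R^d$ of the linearized equation. Define

$$D(t)=\frac1{2t}\max_{0\le t'\le t}\int x_\parallel^2\,G(\mathbf x;t,t')\,d^dx.$$

Scaling predicts $D\sim t^\Delta$. We prove that (3) holds, with constants independent of $t$ and $\ell$. The exponent $\Delta=\lim\ln D/\ln t$ therefore exists in the following cases, with the values

$$\Delta=\begin{cases}
2\alpha/(5-2\alpha),&d=2,\ \ 1/2\le\alpha<1,\\
[2\alpha-1]_+/(5-2\alpha),&d=3,\ \ 0<\alpha<1,\\
0,&d\ge4,\ \ 0<\alpha<1.
\end{cases}\tag{25}$$

The proof compares solutions with different mean densities and trades height fluctuations for wandering. This strategy is familiar from first-passage percolation and the one-dimensional KPZ equation [10,11].

### A. Characteristics and kicks

Fix a point $(t_1,\mathbf x)$ with $t_1\le t$. The backward characteristic solves

$$d\mathbf Y=-s(t_1-\tau,\mathbf Y)\,\mathbf e\,d\tau+\sqrt2\,d\mathbf B,\qquad\mathbf Y(0)=\mathbf x,$$

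where $\mathbf B$ is an independent Brownian motion. We call $\tau$ the lag. Write $\mathsf E$ for the average over $\mathbf B$, $\langle\cdot\rangle$ for the noise average, and $\|\cdot\|_n$ for the $L^n$ norm with respect to both. The longitudinal displacement is $\xi(\tau)=x_\parallel-Y_\parallel(\tau)$, and $V_\tau=\mathsf E\,\xi(\tau)$.

With $\mathcal L=\partial_t+s\partial-\nabla^2$, Itô's formula gives

$$f(t_1,\mathbf x)=\mathsf Ef(t_1-T,\mathbf Y(T))+\int_0^T\mathsf E(\mathcal Lf)(t_1-\tau,\mathbf Y(\tau))\,d\tau.\tag{26}$$

If $\mathcal Lf=0$, then $\partial f$ solves the linearized equation. Consequently $G(\cdot\,;t_1,t_1-\tau)$ is the probability density of $\mathbf x-\mathbf Y(\tau)$.

Now add a constant $a$ to $s$ at time $t_1-T$, keeping the same noise. Denote the new solution by $s^a$, with $s^a=s$ before the kick. Let $\mathbf Y^a$ be its characteristic, driven by the same $\mathbf B$. Define $h^a$ by

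$$\partial_th^a=\nabla^2h^a-\tfrac12[(s^a)^2-s^2],\qquad h^a(t_1-T,\mathbf x)=ax_\parallel.$$

Then $\partial h^a=s^a-s$, and so $\mathcal Lh^a=-(\partial h^a)^2/2$.

The noise is white in time and homogeneous, so a Galilean boost starting at the kick preserves its law. After the kick, $s^a-a$ is therefore distributed as $s$ translated with velocity $a\mathbf e$. It follows that

$$\xi^a(\tau)\overset{\rm law}=\xi(\tau)+a\min(\tau,T),\qquad
\langle h^a(t_1,\mathbf x)\rangle=ax_\parallel-\tfrac12a^2T.\tag{27}$$

Finally, let the noise deliver an infinitesimal impulse $\partial f$ at lag $\tau$. Linearizing both solutions and using (26) gives

$$\delta h^a(t_1,\mathbf x)=\mathsf E\,[f(\mathbf Y^a(\tau))-f(\mathbf Y(\tau))].\tag{28}$$

### B. The lower bound

Take $T=t_1=t$ and let $\vartheta=\partial_ah^a|_{a=0}$. Differentiating in $a$ gives $\mathcal L\vartheta=0$ and $\mathcal L\,\partial_a^2h^a|_0=-(\partial\vartheta)^2$. Thus $\vartheta(t,\mathbf x)=x_\parallel-V_t$, and $\vartheta$ is a martingale along $\mathbf Y$. Its quadratic variation yields

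$$\mathsf E\,\xi(t)^2-V_t^2=2\int_0^t\mathsf E|\nabla\vartheta|^2d\tau\ge-2\,\partial_a^2h^a|_0.$$

The variable $-\partial_a^2h^a$ is nonnegative and its law does not depend on $a$. By (27) its mean is $t$. Hence

$$2tD\ge2t+\langle V_t^2\rangle,$$

and in particular $D\ge1$.

Next average (28), use (27), and differentiate at $a=0$. The mean response of $V_t$ to an impulse $\delta s=\partial f$ at lag $\tau$ is exactly $\tau\,G*\delta s$. The mean response is the kernel of the projection of $V_t$ onto linear functionals of the noise. Bessel's inequality therefore gives

$$\langle V_t^2\rangle\ge\frac2{\ell^d}\sum_{q_\parallel\ne0}N(\mathbf q)\int_0^t\tau^2\,|\hat G(\mathbf q;t,t-\tau)|^2\,d\tau.\tag{29}$$

The transverse motion is free diffusion, so $\cos x\ge1-x^2/2$ implies

$$|\hat G|\ge1-2tDq_\parallel^2-2tq_\perp^2.$$

This is at least $1/2$ when $q_\parallel^2\le1/(8tD)$ and $q_\perp^2\le1/(8t)$. We may assume $D\le t$, since otherwise there is nothing to prove. This region then contains many modes in every direction. Retaining only the term $b$ in (29),

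$$tD\ge c\,t^3\,t^{-(d-1)/2}\,(tD)^{\alpha-3/2}.$$

Equivalently, $D^{5/2-\alpha}\ge c\,t^{1+\alpha-d/2}$. Together with $D\ge1$, this is the lower bound in (3).

### C. The upper bound

Here $\lesssim$ denotes an inequality up to a factor $Ct^\delta$, where $\delta>0$ can be made arbitrarily small.

**Step 1: the density is small in sup norm.** The following argument is a viscous analogue of the velocity estimate of Ref. [12].

Let $Z$ solve $\partial_tZ=\nabla^2Z+\eta$ and let $\varphi$ solve $\partial_t\varphi=\nabla^2\varphi-s^2/2$, both with zero initial data. Then $s=Z+\partial\varphi$. Set

$$U=\sup|s|,\qquad M=1+\sup(|Z|+|\partial Z|),$$

with suprema over the box and over times up to $t$.

Since $\alpha<1$ and $d\ge2$, the sum $\ell^{-d}\sum_{\mathbf q\neq0} N/q^2$ is bounded. The Gaussian field $Z$ is smooth in space and Hölder continuous in time, uniformly on unit cells. There are polynomially many cells, so $\|M\|_n\le C_n\sqrt{\ln t}$.

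Suppose $U\ge M$, and start $\mathbf Y$ at a point $(t_1,\mathbf x)$ where $|s|=U$. Let $\bar s(\tau)$ be the average of $\mathsf Es$ along the path over lags in $[0,\tau]$. Since $\mathcal L\,\partial\varphi=-s\,\partial Z$, Eq. (26) gives

$$|\bar s(\tau)|\ge U-2M-\tau MU.\tag{30}$$

Let $\lambda$ be a piecewise linear function of time with $\lambda(t_1)=0$. A superscript $\lambda$ denotes evaluation at the point shifted by $\lambda\mathbf e$. The function $f=\varphi^\lambda-\varphi$ vanishes at times $0$ and $t_1$, and

$$\mathcal Lf=\dot\lambda\,(s^\lambda-Z^\lambda)-\tfrac12(s^\lambda-s)^2-s\,(Z^\lambda-Z)\le\dot\lambda s+\dot\lambda^2+3MU.$$

Moreover, $\mathcal Lf=0$ on intervals where $\lambda$ vanishes.

Choose $\dot\lambda=\pm\sqrt{MU}$ for lags in $[0,\tau]$, the opposite value on $[\tau,2\tau]$, and zero beyond. Then (26) gives $|\bar s(\tau)-\bar s(2\tau)|\le4\sqrt{MU}$. A constant $\dot\lambda=\pm\sqrt{MU}$ similarly gives $|\bar s(t_1)|\le4\sqrt{MU}$.

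Starting from $\tau=t_1$, halve $\tau$ until $\tau\le1/(2M)$. Equation (30) becomes $U/2\le2M+C\sqrt{MU}\ln(Mt)$. Hence

$$U\le CM\ln^2(Mt),\qquad\|U\|_n\lesssim1\quad\text{for every }n.\tag{31}$$

By Galilean invariance, the same moment bound holds for $\sup|s^a-a|$ after a kick. In the next step $U$ denotes the larger of the two suprema.

**Step 2: fluctuations of $h^a$.** For $n\ge2$ define

$$D_n=1+\sup_{0<\tau\le t_1\le t}\|\xi(\tau)\|_n^2/\tau.$$

Then $D\le D_n$, and (31) gives $D_n\lesssim t$. Fix $\beta$ with $\max(\alpha,1/2)<\beta<1$. We claim that, for $T\ge1$ and $a^2\le D_n/T$,

$$\|h^a-\langle h^a\rangle\|_n\lesssim H,\qquad H^2=D_n+D_n^{\beta-1/2}\,t^{[1+\beta-d/2]_+}.\tag{32}$$

By (28), the derivative of $h^a(t_1,\mathbf x)$ with respect to the noise at lag $\tau$ is the periodization $\psi$ of

$$\mathsf E\Big[\delta(\mathbf y_\perp-\mathbf Y_\perp)\big(1_{y_\parallel<Y_\parallel^a}-1_{y_\parallel<Y_\parallel}\big)\Big].$$

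Here we used $\mathbf Y_\perp^a=\mathbf Y_\perp$. The Maurey–Pisier inequality [13] bounds the centered $L^n$ norm of a Gaussian functional by $C_n$ times the $L^n$ norm of its gradient. In the present case it reads

$$\|h^a-\langle h^a\rangle\|_n^2\le C_n\Big\|\int_0^{t_1}Q(\tau)\,d\tau\Big\|_{n/2},\qquad
Q=\ell^{-d}\sum_{\mathbf q}N|\hat\psi|^2.\tag{33}$$

Let $R=|\xi^a-\xi|$. It satisfies $R\le(2U+|a|)\tau$, and (27) gives $\|R\|_n\le3\sqrt{D_n\tau}$. For $\tau\le1$ we use $|\hat\psi|\le\mathsf ER$, which gives $Q\le C(U^2+D_n)$. For $\tau\ge1$, the density $P_\tau$ of $\mathbf Y_\perp$ in the box is at most $C\tau^{-(d-1)/2}$. We treat the longitudinal and transverse parts of $N$ separately.

The longitudinal part is at most $C|q_\parallel|^{2-2\beta}$. On a line of fixed $\mathbf y_\perp$, the longitudinal Fourier transform obeys

$$|\hat\psi(k,\mathbf y_\perp)|\le P_\tau(\mathbf y_\perp)\,\mathsf E\big[\min(R,2/|k|)\,\big|\,\mathbf Y_\perp=\mathbf y_\perp\big].$$

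Since $\beta>1/2$, splitting the sum at $|k|=1/R$ gives

$$\ell^{-1}\sum_k|k|^{2-2\beta}\min(R,2/|k|)^2\le CR^{2\beta-1}.$$

By Jensen's inequality, this part of $Q$ is at most $C\tau^{-(d-1)/2}\,\mathsf ER^{2\beta-1}$.

For the transverse part, let $\varrho$ and $\varrho^a$ be the densities of $\mathbf Y$ and $\mathbf Y^a$ in the box. Their Fokker–Planck equations imply

$$\partial_\tau\psi=\nabla^2\psi-(s^a\varrho^a-s\varrho).$$

An interval of length $R$ covers a point of the box at most $1+R/\ell$ times. Since $\ell\ge t^2$, we obtain $\sup|\psi|\le C(1+U)\tau^{-(d-1)/2}$. Also $\int|\psi|\le2U+|a|$ at $\tau=1$. Multiply the equation by $\psi$ and integrate. Using $d\ge2$,

$$\int_1^{t_1}d\tau\int|\nabla\psi|^2\le C(1+U)\Big[U\int_1^t\tau^{-(d-1)/2}d\tau+|a|\sqrt T\Big].$$

Here $|a|\sqrt T\le\sqrt{D_n}$. Collecting the three contributions to (33) and using (31), we find

$$\|h^a-\langle h^a\rangle\|_n^2\lesssim D_n+\int_1^t\tau^{-(d-1)/2}(D_n\tau)^{\beta-1/2}\,d\tau.$$

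This proves (32).

**Step 3: the mean displacement.** Since $\mathcal Lh^a\le0$, Eq. (26) gives $h^a\le a(x_\parallel-V_T)$. By (27),

$$aV_T\le\tfrac12a^2T-(h^a-\langle h^a\rangle).$$

Use both signs of $a=\pm\omega\sqrt{D_n/T}$, where $0<\omega\le1$ will be chosen below. For $T\ge1$, Eq. (32) yields

$$\|V_T\|_n\lesssim\sqrt{D_nT}\,\Big(\omega+\frac H{\omega D_n}\Big).\tag{34}$$

**Step 4: the full displacement.** We use a dyadic martingale decomposition, as in Ref. [14]. For an interval $I$ of lags, let $\xi_I$ be the displacement during $I$. Let $V_I$ be its conditional mean given the noise and the path up to the start of $I$.

Suppose that $I_0$ has integer endpoints and that its length is a power of two. Then

$$\xi_{I_0}=V_{I_0}+\sum_{|I|\ge2}(V_{I'}+V_{I''}-V_I)+\sum_{|I|=1}(\xi_I-V_I).\tag{35}$$

The sums run over dyadic subintervals of $I_0$, and $I',I''$ are the halves of $I$. The terms of each fixed length are martingale differences. By Burkholder's inequality, their sum has $L^n$ norm at most $C_n\sqrt{|I_0|/|I|}$ times the largest norm of a term.

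The variable $V_I$ is $V_{|I|}$ evaluated at the position of the path, which is random unless $I$ starts at lag zero. On the event $U\le t$, the density of that position at any lag $\ge1$ is at most $Ct^d$. This is the heat kernel bound for bounded drift [15], applied over the last time interval of length $t^{-2}$. By translation invariance,

$$\|V_I\|_n^n\le C(t\ell)^d\,\|V_{|I|}\|_n^n+\big\langle(Ut)^n1_{U>t}\big\rangle.$$

The last term is bounded by (31). Taking $n\ge(m+1)d/\delta$ gives $\|V_I\|_n\lesssim1+\|V_{|I|}\|_n$.

Any interval $[0,\tau]$ splits into $O(\ln t)$ intervals of the type $I_0$, followed by one of length less than $1$. For $|I|\le1$, Eq. (31) gives $\|\xi_I\|_n\lesssim\sqrt{|I|}$. There are $O(\ln t)$ lengths in (35), so (34) implies

$$\sqrt{D_n}\le Ct^\delta\Big[1+\omega\sqrt{D_n}+\frac H{\omega\sqrt{D_n}}\Big].$$

Choose $\omega=1/(2Ct^\delta)$ and absorb the middle term. Since $H\ge\sqrt{D_n}$, we obtain $D_n\lesssim H$, that is,

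$$D_n^2\lesssim D_n+D_n^{\beta-1/2}\,t^{[1+\beta-d/2]_+}.$$

Hence $D\le D_n\lesssim t^{[\Delta_{LR}(\beta)]_+}$. Letting $\beta$ decrease to $\max(\alpha,1/2)$ completes the proof of (3).

## V. CONCLUSIONS

Every stability boundary and every anisotropy exponent in the phase diagram of JS is now known at least to order $\varepsilon^2$. The two-loop terms reduce the jump in $\Delta$ and narrow the window in which the FDT-violating point is the only stable one. To all orders, the jump and the window vanish together as $d\to1$. This reconciles the two boundaries near $d=2$ with the single boundary of the Burgers equation.

In integer dimensions, the long-range exponent holds at arbitrary coupling throughout the ranges listed in (25). In $d=3$ this covers the whole family $0<\alpha<1$ and places the onset of power-law superdiffusion exactly at $\alpha=1/2$. In $d=2$, any $\alpha>0$ forces power-law superdiffusion, however small the amplitude $b$.

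Some questions remain open. For $d=2$ and $\alpha<1/2$ our bounds confine the exponent to $2\alpha/(5-2\alpha)\le\Delta\le1/4$, while the renormalization group predicts the lower value. The factor $t^\delta$ in (3) also hides logarithmic corrections, such as those expected at $d=3$, $\alpha=1/2$. Finally, the second-order coefficients in (2) are large. Two terms of the series cannot exclude that $\alpha_2$ reaches $\alpha_1$ already at some $d>1$, where by (6) and (7) the FDT-violating point would lose its stability in $w$.
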